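# All Laurent coefficients of the Hilbert series of invariants of a reductive group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cowie, Herbig, Herden and Seaton computed the Hilbert series of circle invariants and its first four Laurent coefficients at $t=1$. We give closed formulas for all Laurent coefficients, at every pole, for the invariants of every representation of every complex reductive group, connected or not. We determine exactly which apparent singularities of these formulas cancel, and we carry out the cancellation explicitly. As in Molien's formula, the expansion is a finite sum over group elements, and we prove a sharp bound for the pole order of each summand.

## 1. Known results and what is new

Let $G$ be a complex reductive group and $V$ a $G$-module of dimension $n$. Put $R=\mathbb C[V]^G$ and $d=\dim R$, and write
$$\operatorname{Hilb}_R(t)=\sum_{m\ge0}\gamma_m(1-t)^{m-d}.$$

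For $G=\mathbb C^\times$, Cowie, Herbig, Herden and Seaton [1, Theorems 3.3 and 6.2–6.5] computed $\operatorname{Hilb}_R$ and $\gamma_0,\dots,\gamma_3$. They used partial Schur polynomials $S_u$ to remove the singularities that appear when weights coincide. They suggested that such cancellation is a general feature of reductive groups.

To my knowledge, the best closed formulas since then are the following.

- The coefficients $\gamma_0,\dots,\gamma_3$ are known for $\mathrm{SL}_2$ [2], extending Hilbert's formula for $\gamma_0$.
- The first few coefficients are known for covariants of the circle and of $\mathrm O_2$ [3].
- The coefficients $\gamma_0,\dots,\gamma_3$ are known for cotangent-lifted representations of the 2-torus [4]. That paper shows that its singularities are removable. It leaves open the problem of describing the numerators as generalized Schur polynomials, so as to obtain closed forms for degenerate weights.

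There are also general residue formulas for multiplicities. They are due to Brion–Vergne and Szenes–Vergne for tori [5, 6], and to Baldoni–Vergne for connected groups [7], building on Meinrenken–Sjamaar [8]. Derksen [9] bounds the pole orders of the whole Hilbert series.

The new results are these.

1. **Theorem 1** finds the exact denominators in every rank and at every order, and gives a combinatorial formula valid for all degenerate weights. This confirms the suggestion in [1] and supplies the closed forms sought in [4].
2. **Theorem 2** gives every Laurent coefficient of every ring $\mathbb C[V]^G$. Disconnected groups are needed to reach all representations, even when $G$ is connected.
3. **Theorem 2(c)** determines the pole order of each group element's contribution. Consequently $\gamma_m$ involves only elements whose fixed locus has codimension at most $m$ in $V/\!\!/G$.

For connected groups, parts (a) and (b) of Theorem 2 are generating-function counterparts of [5–8], and I do not claim them as new in substance.

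## 2. Statements

### 2.1 The cancellation theorem

Let $a_1,\dots,a_n\in\mathbb Z^\ell$ span $\mathbb R^\ell$. A *chamber* is a component of the complement of the linear hyperplanes spanned by subsets of the $a_j$. Fix a vector $\xi$ in a chamber $\mathfrak c$.

Let $\mathfrak B$ be the set of $\ell$-subsets $B\subseteq\{1,\dots,n\}$ such that $(a_i)_{i\in B}$ is a basis in which $\xi$ has positive coordinates. Call an $(\ell+1)$-subset *essential* if it contains exactly one member of $\mathfrak B$.

Take indeterminates $u_j$ and $\ell$-vectors of indeterminates $c_j$ and $w$. We are interested in the point $(u,c)=(\mathbf 1,a)$. Define:

- $L_j(w)=u_j-c_j\cdot w$;
- $w_B$, the solution of $L_i(w)=0$ for $i\in B$;
- $[B]=\pm\det(c_i)_{i\in B}$, with the sign that makes it positive at $c=a$;
- $D_C=\det\binom{u_j}{c_j}_{j\in C}$ for $|C|=\ell+1$.

For $I\subseteq\{1,\dots,n\}$ and a polynomial $f(w)$, put
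$$\mathbf J_I(f)=\sum_{B\in\mathfrak B,\ B\subseteq I}\frac{f(w_B)}{[B]\prod_{j\in I\setminus B}L_j(w_B)}.\tag{1}$$
This is a sum of Jeffrey–Kirwan residues [10]. Its terms may be infinite at $(\mathbf 1,a)$.

Let $b$ be another $\ell$-vector of indeterminates. For a set $F$ properly containing a member of $\mathfrak B$, and $j\in F$, define a weight as follows.

- If $F$ contains an essential set, let $C$ be the lexicographically first one. Let $y$ be the vector supported on $C$ with $\sum y_ic_i=0$ and $\sum y_iu_i=1$. Put $\operatorname{wt}(F,j)=y_j$.
- Otherwise, let $B$ be the lexicographically first member of $\mathfrak B$ in $F$. Let $v$ be the vector supported on $B$ with $\sum v_ic_i=b$. Put $\operatorname{wt}(F,j)=-v_j/(1-b\cdot w_B)$.

By Cramer's rule, $y_j$ is a minor divided by $D_C$, and $v_j$ is a minor divided by $[B]$.

**Theorem 1.**

(a) *If $C$ is essential, then $D_C(\mathbf 1,a)\neq0$.*

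(b) *Let $f\in\mathbb Z[w]$ and put*
$$\Sigma_I(f)=\mathbf J_I(f)\prod_{C\subseteq I\text{ essential}}D_C.$$
*Then $\Sigma_I(f)$ is an integer polynomial in $u$, $c$ and the $1/[B]$, $B\in\mathfrak B$. It lies in $\mathbb Z[u,c]$ if $\deg f<|I|-\ell$. If $f\ne0$, none of the displayed factors $D_C$ divides it.*

(c) *As power series in $b$,*
$$\sum_{r\ge0}\mathbf J_I\big((b\cdot w)^r\big)=\sum_{j_1,\dots,j_q}\frac{\operatorname{wt}(F_0,j_1)\cdots\operatorname{wt}(F_{q-1},j_q)}{[F_q]\,(1-b\cdot w_{F_q})}.\tag{2}$$
*Here $q=|I|-\ell$ and $F_i=I\setminus\{j_1,\dots,j_i\}$. The sum runs over sequences of distinct elements of $I$ with $F_q\in\mathfrak B$. Every term is regular at $(\mathbf 1,a)$.*

Write $J_I(f)$ for the value of $\mathbf J_I(f)$ at $(\mathbf 1,a)$, and put $J=J_{\{1,\dots,n\}}$. Extracting coefficients of $b$ in (2) gives $J_I$ on every monomial, with no limit to take. Inside $J_I$ we understand $L_j=1-a_j\cdot w$.

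For the circle, $\Sigma_I(w^r)$ at $u=\mathbf 1$ is $\pm S_{|I|-2-r}$; see (8). So the $\Sigma_I(f)$ extend the partial Schur polynomials to every rank.

### 2.2 The main theorem

We assume:

**(S)** $V$ contains a closed orbit with finite stabilizer.

For the circle this is the stability assumption of [1]. It excludes no invariant ring. Indeed, if $H$ is a principal isotropy group, the Luna–Richardson theorem [11] gives a graded isomorphism $\mathbb C[V]^G\cong\mathbb C[V^H]^{N_G(H)/H}$, and the latter representation satisfies (S).

Fix a maximal torus $T$ and a Borel subgroup $TU$ of $G^\circ$. Let $\mathfrak n^-$ be the sum of the negative root spaces. Each component of $G$ contains an element of finite order normalizing $T$ and $U$. Choose one per component, taking $1$ in $G^\circ$, and call this set $\Gamma$.

Let $A=\mathbb C[V]^U=\bigoplus_\lambda A_\lambda$. For $g\in\Gamma$ and a $g$-fixed dominant weight $\lambda$, let $H_{g,\lambda}(t)$ be the graded trace of $g$ on $A_\lambda$. Then
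$$\operatorname{Hilb}_R=\frac1{|\Gamma|}\sum_{g\in\Gamma}H_{g,0}.$$
More generally, the module of covariants $\operatorname{Hom}_G(W,\mathbb C[V])$ has Hilbert series
$$\frac1{|\Gamma|}\sum_{g\in\Gamma}\ \sum_{g\lambda=\lambda}\operatorname{tr}(g^{-1}\mid W^U_\lambda)\,H_{g,\lambda}.$$

Fix $g$ and $\lambda$. Let $S=(T^g)^\circ$, with character lattice $\mathbb Z^\ell$. The $g$-fixed weights of $T$ restrict injectively to $S$, and the dominant ones span a full-dimensional cone. Choose a $g$-fixed dominant weight $\xi$ in a chamber $\mathfrak c$ with $\lambda\in\overline{\mathfrak c}$. The chambers are those of the $S$-weights $a_j$ of $V^*$, which span $\mathbb R^\ell$ by (S).

Diagonalize $g$ and $S$ together, so that $gz$ has eigenvalues $\varepsilon_jz^{a_j}$ on $V^*$ for $z\in S$. Put
$$\Omega(z)=\det(1-gz\mid\mathfrak n^-),\qquad \operatorname{Td}(x)=\frac{x}{1-e^{-x}}.$$

Fix a root of unity $\omega$. For $h=g\zeta\in gS$, let $\theta_j=\omega\varepsilon_j\zeta^{a_j}$ and $I=\{j:\theta_j=1\}$. Call $h$ *relevant* if $I$ contains a member of $\mathfrak B$. There are finitely many relevant elements, and all have finite order. For each of them define
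$$M_h(s)=s^{\ell-|I|}\zeta^{-\lambda}\,J_I\!\left[e^{-s\lambda\cdot w}\,\Omega(\zeta e^{sw})\,\frac{\prod_{j\in I}\operatorname{Td}(sL_j)}{\prod_{j\notin I}(1-\theta_je^{-sL_j})}\right],\tag{3}$$
where $J_I$ is applied to each coefficient of the power series in $s$.

Finally, let $E_h=\{v\in V:hv=\omega v\}$, let $Z_h$ be the identity component of the centralizer of $h$, and put
$$\delta(h)=\dim E_h/\!\!/Z_h.$$
For $\omega=1$ the map $E_h/\!\!/Z_h\to V/\!\!/G$ is finite [12]. So $\delta(h)$ is then the dimension of the image of $V^h$ in $V/\!\!/G$.

**Theorem 2.**

(a) *The rational function*
$$\sum_{B\in\mathfrak B}\frac1{|\det a_B|}\sum_{\substack{z\in S\\ t_iz^{a_i}=1\ (i\in B)}}\frac{z^{-\lambda}\,\Omega(z)}{\prod_{j\notin B}(1-t_jz^{a_j})}$$
*is regular for $0<|t_j|<1$. Its value at $t_j=\varepsilon_jt$ is $H_{g,\lambda}(t)$.*

(b) *We have $H_{g,\lambda}(\omega e^{-s})=\sum_hM_h(s)$, summed over the relevant $h\in gS$.*

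(c) *The pole order of $M_h$ is at most $\delta(h)$. This is sharp: viewed as a Laurent series whose coefficients are polynomials in $\lambda$, the series $\zeta^\lambda M_h$ is either zero or has pole order exactly $\delta(h)$.*

(d) *Take $\lambda=0$ and $\omega=1$. For every $m\ge0$,*
$$\gamma_m=\frac1{|\Gamma|}\sum_{g\in\Gamma}\ \sum_{\substack{h\in gS\text{ relevant}\\ \delta(h)\ge d-m}}[s^{m-d}]\ e^{-s}\operatorname{Td}(s)^{m+1-d}M_h(s).$$

For finite $G$, part (a) is Molien's formula. For $G=\mathbb C^\times$, it is [1, Theorem 3.3] with the limit parametrized differently. Section 7 makes (d) explicit for the circle and for connected groups.

## 3. Proof of Theorem 1

Cramer's rule gives $L_j(w_B)=\pm D_{B\cup j}/[B]$. So the $B$-term of (1) is
$$\pm\frac{[B]^{|I|-\ell-1}f(w_B)}{\prod_{j\in I\setminus B}D_{B\cup j}}.\tag{4}$$
Here $[B]^{\deg f}f(w_B)$ is an integer polynomial in the variables indexed by $B$. The $D_C$ are pairwise non-associate primes of $\mathbb Z[u,c]$, and none divides any $[B]$.

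Let $C$ be an $(\ell+1)$-set containing some $B\in\mathfrak B$. The solutions of $\sum_{j\in C}x_ja_j=\xi$ form a line, parametrized by the coordinate outside $B$. Where that coordinate vanishes, the others are positive. So the nonnegative solutions form a ray or a nondegenerate segment.

Since $\xi$ lies in a chamber, the support of every solution spans $\mathbb R^\ell$. The endpoints therefore correspond exactly to the members of $\mathfrak B$ contained in $C$.

*Suppose the solutions form a ray.* Then $C$ is essential. The ray's direction spans the linear relations among $(a_j)_{j\in C}$. It is nonnegative and nonzero, so its coordinate sum is positive. Hence $D_C(\mathbf 1,a)\ne0$, which proves (a).

If $C\subseteq I$, exactly one term (4) has $D_C$ in its denominator. For $f\ne0$, its numerator is nonzero and involves only the variables indexed by $B$. Thus $\mathbf J_I(f)$ has a simple pole along $D_C=0$.

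*Suppose the solutions form a segment, and $C\subseteq I$.* Then $C$ contains exactly two members of $\mathfrak B$, say $B=F\cup i$ and $B'=F\cup j$. Both $a_i$ and $a_j$ lie on the same side of $\operatorname{span}(a_F)$ as $\xi$. So there is a vector $\nu$ of cofactors of $c_F$ with
$$c_k\cdot\nu=0\ \ (k\in F),\qquad c_i\cdot\nu=[B],\qquad c_j\cdot\nu=[B'].$$
Write $w_{B'}=w_B+\tau\nu$. Then $L_j(w_B)=\tau[B']$ and $L_i(w_{B'})=-\tau[B]$. In particular, $\tau=\pm D_C/([B][B'])$.

Put $\varphi=f/\prod_{k\in I\setminus C}L_k$. The two terms involving $D_C$ add up to
$$\frac{\varphi(w_B)-\varphi(w_B+\tau\nu)}{\tau\,[B][B']}.$$
In the local ring at $(D_C)$, the elements $[B]$, $[B']$ and all the denominators of these two values of $\varphi$ are units. So the numerator is divisible by $\tau$, and $\mathbf J_I(f)$ has no pole along $D_C=0$. Unique factorization and (4) now give (b).

For (c) we use a deletion recursion modelled on Micchelli's recurrence for simplex splines and Lasserre's recurrence for volumes. Directly from (1),
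$$\mathbf J_F(L_jf)=\mathbf J_{F\setminus j}(f)\qquad(j\in F).$$
Put $X_F=\sum_r\mathbf J_F((b\cdot w)^r)$. Then $X_F=0$ if $F$ contains no member of $\mathfrak B$, and $X_B=1/([B](1-b\cdot w_B))$ for $B\in\mathfrak B$. Now let $F$ properly contain a member of $\mathfrak B$.

If $F$ contains an essential set, then $\sum y_jL_j=1$. Hence $X_F=\sum_jy_jX_{F\setminus j}$.

Otherwise $\mathbf J_F(1)$ is polynomial in $u$ by (b). It is also homogeneous in $u$ of degree $\ell-|F|<0$, so it is zero. The identity $1-b\cdot w=(1-b\cdot w_B)+\sum v_jL_j$ then gives
$$0=\mathbf J_F(1)=(1-b\cdot w_B)X_F+\sum_jv_jX_{F\setminus j}.$$

In both cases $X_F=\sum_j\operatorname{wt}(F,j)X_{F\setminus j}$. Iterating gives (2), and its terms are regular at $(\mathbf 1,a)$ by (a). ∎

## 4. A lemma on tori

For $\nu\in\mathbb Z^\ell$, put $\Psi_\nu=\sum_{B\in\mathfrak B}\Psi_{\nu,B}$, where
$$\Psi_{\nu,B}(t_1,\dots,t_n)=\frac1{|\det a_B|}\sum_{t_iz^{a_i}=1\ (i\in B)}\frac{z^{-\nu}}{\prod_{j\notin B}(1-t_jz^{a_j})}.$$
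Choose an integer $e>0$ such that $e\xi$ lies in the lattice spanned by $a_B$ for every $B\in\mathfrak B$. In the $B$-sum, $z^{-e\xi}$ is then a fixed Laurent monomial $m_B$ in the $t_i$. Hence
$$\Psi_{\nu+e\xi,B}=m_B\Psi_{\nu,B}.\tag{5}$$
Let $\mathcal R$ be the ring obtained from $\mathbb C[t_1^{\pm1},\dots,t_n^{\pm1}]$ by inverting all $1-\mathbf t^{x}$ with $x\in\mathbb N^n\setminus\{0\}$.

**Lemma 3.**

(i) *(Brion–Vergne [5].) If $\nu\in\mathfrak c$, then $\Psi_\nu=\sum\mathbf t^x$, summed over $x\in\mathbb N^n$ with $\sum x_ja_j=\nu$.*

(ii) *For every $\nu$, we have $\Psi_\nu\in\mathcal R$.*

(iii) *For every $\nu$ and all roots of unity $\tau_1,\dots,\tau_n$,*
$$\Psi_\nu(\tau_1e^{-s},\dots,\tau_ne^{-s})=\sum_{\zeta\in S}s^{\ell-|I|}\zeta^{-\nu}J_I\!\left[e^{-s\nu\cdot w}\frac{\prod_{j\in I}\operatorname{Td}(sL_j)}{\prod_{j\notin I}(1-\theta_je^{-sL_j})}\right],$$
*where $\theta_j=\tau_j\zeta^{a_j}$ and $I=\{j:\theta_j=1\}$.*

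*Proof.* (i) Expand the geometric series in $\Psi_{\nu,B}$ and average over $z$. By orthogonality of characters, $\Psi_{\nu,B}$ is the lattice-point generating function of the cone
$$\Big\{x:\ \sum x_ja_j=\nu,\ \ x_j\ge0\text{ for }j\notin B\Big\}.$$
In particular, it is rational for every $\nu$.

For $\nu\in\mathfrak c$, these are exactly the tangent cones at the vertices of the polyhedron $\{x\ge0:\sum x_ja_j=\nu\}$. Brion's theorem [13, Ch. VIII] says that the generating function of a rational polyhedron containing no line is the sum of those of its vertex cones.

(ii) For $\nu\in\mathfrak c$, part (i) identifies $\Psi_\nu$ with the multigraded Hilbert series of a finitely generated module over the monomial algebra of torus invariants. So $\Psi_\nu\in\mathcal R$.

For arbitrary $\nu$, the sequence $(\Psi_{\nu+Ne\xi})_{N\ge0}$ therefore lies in $\mathcal R$ for large $N$. By (5), it satisfies the recurrence with characteristic polynomial $\prod_B(X-m_B)$. The constant term of this polynomial is a unit of $\mathcal R$, so downward induction gives the claim.

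(iii) Substitute $t_j=\tau_je^{-su_j}$. Near $(s,u)=(0,\mathbf 1)$, each $1-\mathbf t^x$ is a holomorphic unit or $s$ times one. By (ii), the Laurent coefficients of $\Psi_\nu$ in $s$ are therefore continuous at $u=\mathbf 1$.

Take $c=a$ and $u$ generic, so that $L_j(w_B)\neq0$ for $j\notin B$. The points in the $B$-sum are $z=\zeta e^{sw_B}$, where $\zeta$ runs over the elements with $B\subseteq I$. At such a point, $t_jz^{a_j}=\theta_je^{-sL_j(w_B)}$.

For $j\in I\setminus B$, write $(1-e^{-sL_j})^{-1}=\operatorname{Td}(sL_j)/(sL_j)$. For $j\in B$, we have $\operatorname{Td}(sL_j(w_B))=1$. Collecting the terms with the same $\zeta$ gives the stated formula with $\mathbf J_I$ in place of $J_I$. By Theorem 1, we may let $u\to\mathbf 1$ in each coefficient. ∎

## 5. Proof of Theorem 2(a) and (b)

Write $\Omega(z)=\sum_\beta n_\beta z^{-\beta}$, and put
$$\Phi_\mu(t)=\sum_\beta n_\beta\Psi_{\mu+\beta}(\varepsilon_1t,\dots,\varepsilon_nt).$$
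By Lemma 3(ii) and (iii), both assertions follow once we show that $H_{g,\lambda}=\Phi_\lambda$.

The difficulty is that the weights $\lambda+\beta$ can lie in different chambers. As in the shift desingularization of [8], we first move $\lambda$ in the direction $\xi$.

**Step 1: weights deep in the chamber.** Let $V_\eta$ be the irreducible $G^\circ$-module of highest weight $\eta$, and let $\rho$ be half the sum of the positive roots. By Kostant's theorem [14], the weights of $H_i(\mathfrak n^-,V_\eta)$ are $\sigma(\eta+\rho)-\rho$, with $\sigma$ a Weyl group element of length $i$. Such a weight is dominant only if $i=0$.

Hence, for dominant $\mu$, the weight-$\mu$ part of the complex $\bigwedge^\bullet\mathfrak n^-\otimes\mathbb C[V]$ has homology $A_\mu$, in degree $0$ only. The complex is $g$-equivariant.

Only $g$-fixed weight spaces contribute to the trace of $gz$, and $S$ separates these weights. So for $g$-fixed dominant $\mu$,
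$$H_{g,\mu}(t)=[z^\mu]\ \frac{\Omega(z)}{\prod_j(1-t\varepsilon_jz^{a_j})}.$$
Lemma 3(i) now gives
$$H_{g,\mu}=\Phi_\mu\quad\text{whenever all }\mu+\beta\in\mathfrak c.\tag{6}$$
This step uses (S) only to know that the $a_j$ span.

Choose $N_0$ such that $N\xi+\beta\in\mathfrak c$ for all $\beta$ and all $N\ge N_0$. Since $\lambda\in\overline{\mathfrak c}$, equation (6) applies to $\mu=M\lambda+N\xi$ for all $M\ge0$ and $N\ge N_0$. Put
$$F=\sum_{M,N\ge0}H_{g,M\lambda+N\xi}(t)\,y^Mx^N,\qquad F'=\sum_{M,N\ge0}\Phi_{M\lambda+N\xi}(t)\,y^Mx^N.$$
Then $F-F'$ is a polynomial in $x$ over the domain $\mathcal D=\mathbb C((t))[[y]]$.

Call a series in $\mathcal D[[x]]$ *proper* if its product with some nonzero $Q\in\mathcal D[x]$ is a polynomial of degree less than $\deg Q$. A difference of proper series is proper, and a proper polynomial is zero.

By (5), $F'$ is proper: take $Q=\prod_B(1-m_Bx^e)$ at $t_j=\varepsilon_jt$. It remains to prove that $F$ is proper. Then $F=F'$, and the coefficient of $y^1x^0$ gives $H_{g,\lambda}=\Phi_\lambda$.

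**Step 2: $F$ is proper.** We use three known results.

- The algebra $A=\mathbb C[V]^U$ is finitely generated and has rational singularities (Brion; see Popov [15]).
- The invariants of a reductive group acting on an affine variety with rational singularities have rational singularities (Boutot [16]).
- A positively graded, finitely generated normal domain of positive dimension over a field of characteristic zero has negative $a$-invariant if it has rational singularities (Flenner [17], Watanabe [18]).

The series $F$ is the trigraded trace of $g$ on
$$\mathcal T=\bigoplus_{M,N\ge0}A_{M\lambda+N\xi}\,y^Mx^N=A[x,y]^T,$$
where $x$ and $y$ have weights $-\xi$ and $-\lambda$. By the first two results, $\mathcal T$ has rational singularities. In particular, it is a normal Cohen–Macaulay domain.

The ring $\mathcal T$ has nonzero elements of positive $x$-degree. Indeed, by (S), $\mathbb C[V]$ surjects onto $\mathbb C[G^\circ/H]$ for some finite $H$. Take a highest weight vector of weight $\xi$ in $\mathbb C[G^\circ]$ and multiply its right translates by $H$. The product is a nonzero highest weight vector in $\mathbb C[G^\circ/H]$. Hence $A_{|H|\xi}\neq0$.

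Let $K$ be the trigraded canonical module of $\mathcal T$. Let $\mathcal T_0$ be the part of $\mathcal T$ of $x$-degree zero, and let $\Bbbk$ be its fraction field. Since $K$ is torsion-free, it embeds in $K\otimes_{\mathcal T_0}\Bbbk$. This is the graded canonical module of $\mathcal T\otimes_{\mathcal T_0}\Bbbk$, to which the third result applies. So $K$ is concentrated in $x$-degrees at least $1$.

Present $\mathcal T$ as a quotient of a polynomial ring whose variables are trihomogeneous eigenvectors of $g$. An equivariant minimal free resolution shows that $F$ is rational. Dualizing the resolution gives Stanley's reciprocity: the trigraded trace of $g^{-1}$ on $K$ equals
$$(-1)^{\dim\mathcal T}F(x^{-1},y^{-1},t^{-1}).$$
This rational function therefore vanishes at $x=0$. So $F$ has negative degree in $x$ and is proper. ∎

## 6. Proof of Theorem 2(c) and (d)

Fix a relevant $h=g\zeta$, and abbreviate $Z=Z_h$, $E=E_h$ and $\delta=\delta(h)$. The group $Z$ is reductive, and
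$$\operatorname{Lie}Z=(\mathfrak n^-)^h\oplus\operatorname{Lie}S\oplus(\operatorname{Lie}U)^h.$$
The sum of the positive coroots of $G^\circ$ is a cocharacter of $S$. Its weights are negative on the first summand and positive on the third. So $S$ is a maximal torus of $Z$, and the weights of $(\mathfrak n^-)^h$ form a system of negative roots.

Let $p$ be the number of positive roots of $Z$, and put $\Delta(w)=\prod_{\alpha>0}\alpha\cdot w$. The weights of $E^*$ are the $a_j$ with $j\in I$, and they span because $h$ is relevant.

**Step 1: the order depends only on $I$ and $\Delta$.** Call $Y$ *tame* if it is a power series in $s$ and the coordinates of $sw$, with nonzero constant term $Y_0$.

The summand $(\mathfrak n^-)^h$ contributes $\prod_{\alpha>0}(1-e^{-s\alpha\cdot w})$ to $\Omega(\zeta e^{sw})$. This is $s^p\Delta$ times a tame series. The remaining factors of $\Omega(\zeta e^{sw})$ are tame, as is the fraction in (3). Hence
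$$\zeta^\lambda M_h=s^{\ell-|I|+p}J_I[\Delta\,e^{-s\lambda\cdot w}\,Y]\quad\text{with }Y\text{ tame}.\tag{7}$$

Let $k$ be the least degree of a polynomial $f$ with $J_I(\Delta f)\ne0$. Put $k=\infty$ if there is none. We claim that, for every tame $Y$, the series $J_I[\Delta e^{-s\mu\cdot w}Y]\in\mathbb C[\mu][[s]]$ has order exactly $k$.

The coefficient of $s^r$ in $e^{-s\mu\cdot w}Y$ has degree at most $r$ in $w$, so the order is at least $k$. For finite $k$, the coefficient of $s^k$ has $\mu$-homogeneous part of degree $k$ equal to
$$\frac{(-1)^kY_0}{k!}\,J_I\big(\Delta(\mu\cdot w)^k\big).$$
This is nonzero, since $k$-th powers of linear forms span the forms of degree $k$. The claim follows.

So it suffices to show that the number $o=\ell-|I|+p+k$ equals $-\delta$ or $\infty$.

**Step 2: comparison with the covariants of $(Z,E)$.** Changing the positive system of $Z$ changes $\Delta$ only by a sign. We may therefore assume that $\mathfrak c$ meets the open dominant chamber of $Z$ in a nonempty open cone $\mathfrak d$.

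Let $\Lambda$ be the set of lattice points in a translate of $\mathfrak d$, taken so deep in $\mathfrak d$ that (6) applies to the $Z$-module $E$. For $\mu\in\Lambda$, let $P_\mu(s)$ be the Hilbert series, at $t=e^{-s}$, of the module of highest weight vectors of weight $\mu$ in $\mathbb C[E]$.

This module is finitely generated and torsion-free over $\mathbb C[E]^Z$. So either $P_\mu=0$, or $P_\mu$ begins with a positive multiple of $s^{-\delta}$.

By (6) and Lemma 3(iii),
$$P_\mu(s)=\sum_\vartheta\vartheta^{-\mu}\sum_rf_{\vartheta,r}(\mu)s^r.$$
Here $\vartheta$ runs over finitely many torsion points of $S$, and the $f_{\vartheta,r}$ are polynomials. The summand with $\vartheta=1$ has the form (7), with $\mu$ in place of $\lambda$ and another tame $Y$. By Step 1, it has order $o$.

Let $\mathcal L\subseteq\mathbb Z^\ell$ be the finite-index sublattice on which every $\vartheta$ is trivial. On each coset $\kappa$ of $\mathcal L$, the coefficient $[s^r]P_\mu$ is a polynomial $q_{\kappa,r}(\mu)$. By orthogonality of characters, the average of the $q_{\kappa,r}$ over $\kappa$ is $f_{1,r}$.

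Each set $\kappa\cap\Lambda$ is Zariski dense. So $q_{\kappa,r}=0$ for $r<-\delta$, which gives $o\ge-\delta$. If every $P_\mu$ vanishes, the same argument gives $o=\infty$.

Otherwise the $q_{\kappa,-\delta}$ are not all zero, and each is nonnegative on $\kappa\cap\Lambda$. Let $D$ be the largest of their degrees. Going to infinity along rational directions in $\mathfrak d$ shows that all their degree-$D$ parts are nonnegative on $\mathfrak d$. These parts cannot cancel, so $f_{1,-\delta}\ne0$ and $o=-\delta$. This proves (c).

For (d), substitute $1-t=1-e^{-s}=s/\operatorname{Td}(s)$ to obtain
$$\begin{aligned}\gamma_m&=\operatorname*{Res}_{s=0}\ \operatorname{Hilb}_R(e^{-s})\,(1-e^{-s})^{d-m-1}e^{-s}\,ds\\&=[s^{m-d}]\ e^{-s}\operatorname{Td}(s)^{m+1-d}\operatorname{Hilb}_R(e^{-s}).\end{aligned}$$
Now insert (b). By (c), the terms with $\delta(h)<d-m$ contribute nothing. ∎

## 7. Consequences

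### 7.1 All coefficients for the circle

Let $\mathbf a$ be a faithful stable weight vector without zero entries, as in [1]. Take $\xi=-1$. Then $\mathfrak B$ consists of the negative weights, and the essential sets are the pairs of weights of opposite sign.

Put $\Pi(\mathbf a_I)=\prod(a_i-a_j)$, taken over $i,j\in I$ with $a_i<0<a_j$. Expand the determinant defining $S_u$ in [1, Definition 5.1] along its first row. This gives
$$J_I(w^r)=-\sum_{i\in I,\ a_i<0}\frac{a_i^{|I|-2-r}}{\prod_{j\in I\setminus i}(a_i-a_j)}=-\frac{S_{|I|-2-r}(\mathbf a_I)}{\Pi(\mathbf a_I)}.\tag{8}$$
The middle expression requires distinct negative weights, but the last does not. Theorem 2(d) becomes the following.

**Corollary 4.** *For every $m\ge0$,*
$$\gamma_m(\mathbf a)=-\sum_\zeta\ \sum_{r=0}^{m-n+|I|}C_{m,r}(\zeta)\,\frac{S_{|I|-2-r}(\mathbf a_I)}{\Pi(\mathbf a_I)}.$$
*Here $\zeta$ runs over the roots of unity for which $I=\{j:\zeta^{a_j}=1\}$ indexes at least one negative weight, and*
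$$C_{m,r}(\zeta)=[s^{m-n+|I|}w^r]\ \frac{e^{-s}\operatorname{Td}(s)^{m+2-n}\prod_{j\in I}\operatorname{Td}(s(1-a_jw))}{\prod_{j\notin I}\big(1-\zeta^{a_j}e^{-s(1-a_jw)}\big)}.$$

For example, suppose only $\zeta=1$ contributes to $\gamma_4$. This happens if every $n-4$ of the weights have gcd $1$, or if all negative weights equal $-1$. With $P_i=\sum_ja_j^i$, we get
$$\begin{aligned}-5760\,\Pi\,\gamma_4={}&1152S_{n-2}-1568P_1S_{n-3}+(800P_1^2-408P_2)S_{n-4}\\&-(180P_1^3-220P_1P_2+8P_3)S_{n-5}\\&+(15P_1^4-30P_1^2P_2+5P_2^2+2P_4)S_{n-6}.\end{aligned}$$
For $\mathbf a=(-1,2)$ and $(-1,1,1)$ this gives $1/27$ and $5/64$. These agree with the Hilbert series $1/(1-t^3)$ and $1/(1-t^2)^2$.

### 7.2 Connected groups

**Corollary 5.** *Let $G$ be connected and let $V$ satisfy (S), with principal isotropy group $H$. Let $p$ be the number of positive roots and $\Delta$ their product.*

(a) *We have*
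$$\gamma_0=\frac{(-1)^p|H|}{p!}\,J\big(\Delta\,(\rho\cdot w)^p\big).$$

(b) *If $\delta(h)<d-m$ for every relevant $h\ne1$, then*
$$\gamma_m=[s^{m+p}]\ e^{-s}\operatorname{Td}(s)^{m+1-d}\,J\!\left[\Delta\,\frac{\prod_j\operatorname{Td}(sL_j)}{\prod_{\alpha>0}\operatorname{Td}(s\alpha\cdot w)}\right].$$

(c) *The hypothesis of (b) holds if $\operatorname{Lie}G$ is simple, $V$ is faithful and irreducible, and $n>2(m+\dim G)\dim G$.*

*Proof.* By (S), $d=n-\ell-2p$. So $M_1=s^{-d-p}J[\Delta e^{-s\lambda\cdot w}Y]$, where $Y$ is the fraction in (b). Theorem 2(d) gives (b).

For (a), the generic fibre of $V\to V/\!\!/G$ is $G/H$. Hence $A_\lambda$ has rank $\dim V_\lambda^H$ over $R$, and
$$[s^{-d}]H_{1,\lambda}(e^{-s})=\frac{\gamma_0}{|H|}\sum_{h\in H}\chi_\lambda(h).$$
By Weyl's character formula, $\chi_\lambda(h)$ is a sum of terms $\vartheta^\lambda\cdot(\text{polynomial in }\lambda)$ with $\vartheta\in T$ conjugate to $h$. Compare the components with $\vartheta=1$, as in Section 6, for dominant $\lambda\in\mathfrak c$. We obtain the polynomial identity
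$$[s^p]\,J[\Delta e^{-s\lambda\cdot w}Y]=\frac{\gamma_0}{|H|}\prod_{\alpha>0}\frac{\langle\lambda+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.$$
Taking the parts of degree $p$ and setting $\lambda=\rho$ proves (a).

For (c), a central $h\ne1$ has $V^h=0$. If $h\in T$ is not central, choose a root $\alpha$ with $h^\alpha\ne1$. The Lie algebra is spanned by $\dim G$ conjugates of the root vector $e_\alpha$, and $V^G=0$. So $e_\alpha$ has rank at least $n/\dim G$ on $V$.

On the other hand, $e_\alpha$ maps $V^h$ into a different eigenspace of $h$, so its rank is at most $2\operatorname{codim}V^h$. Therefore
$$\delta(h)\le\dim V^h\le n-\frac{n}{2\dim G}<d-m.\qquad∎$$

Part (a) is a volume formula of Duistermaat–Heckman type. For binary forms of degree $k\ge3$ it reads
$$\gamma_0=-\frac{|H|}{4\,k!}\sum_{i<k/2}(-1)^i\binom ki\Big(\frac k2-i\Big)^{k-3}.$$
For $k\ge5$ this is Hilbert's formula. For $k=3$ and $k=4$, where $|H|=3$ and $|H|=8$, it gives the correct values $1/4$ and $1/6$.

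### 7.3 Gorenstein circle invariants

The authors of [1] show that $2\gamma_1/\gamma_0\in\mathbb Z$ is necessary for $R$ to be Gorenstein. They report finding no counterexample to the converse with $n=3$. The following elementary complement shows that there is none.

Keep the assumptions of Section 7.1, let $n\ge3$, and put $g_j=\gcd\{a_i:i\ne j\}$. Up to replacing $\mathbf a$ by $-\mathbf a$, the two cases below are exhaustive.

**Proposition 6.**

(a) *Suppose each sign occurs at least twice. Then $R$ is Gorenstein if and only if $\sum g_ja_j=0$. In that case $a(R)=-\sum g_j$.*

(b) *Suppose $a_1=-N$ is the only negative weight, and put $q=\sum_{j\ge2}g_j(1+a_j/N)$. Then*
$$R\text{ is Gorenstein}\iff q\in\mathbb Z\iff 2\gamma_1/\gamma_0\in\mathbb Z.$$
*In that case $a(R)=-q$.*

*Proof.* By the Danilov–Stanley criterion [19, Ch. 6], a normal affine monoid algebra is Gorenstein exactly when some lattice point has height $1$ over every facet. That point then generates the canonical module.

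On the lattice $\{x\in\mathbb Z^n:\mathbf a\cdot x=0\}$, the coordinate $x_j$ has image $g_j\mathbb Z$. The equation $x_j=0$ defines a facet exactly when both signs remain after deleting $a_j$. So the required point has $x_j=g_j$ for all $j$ in case (a), and for all $j\ge2$ in case (b). This proves everything except the last equivalence.

In case (b), put $l_j=1+a_j/N$. By Theorem 2(a),
$$\operatorname{Hilb}_R(e^{-s})=\frac1N\sum_{\zeta^N=1}\prod_{j\ge2}\frac1{1-\zeta^{a_j}e^{-sl_j}}=\gamma_0s^{1-n}\Big(1+\frac q2s+\cdots\Big).$$
Indeed, $\zeta=1$ contributes $\sum l_j/2$ to the linear coefficient, and the nontrivial $g_j$-th roots of unity contribute $(g_j-1)l_j/2$. Hence $2\gamma_1/\gamma_0=q-(n-1)$. ∎
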